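\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cited}{Theorem}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\CN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\NND}{NND}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Riemannian Three Gap Theorem]{The Riemannian Three Gap Theorem: the Sharp Exponent and Smooth Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A consequence of the Three Gap Theorem is that in a finite orbit segment of a circle rotation, the distance from a point to its nearest neighbor takes at most three values. Biringer and Schmidt \cite{BS} carried this over to Riemannian manifolds in two ways, for orbits of isometries and for equally spaced points on geodesics. We strengthen both results.

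Manifolds are smooth, of dimension $k\geq 2$, and connected unless stated otherwise. For a finite set $X$ of at least two points in a Riemannian manifold $M$, let
$$\NND(X)=\{\dist(x,X\setminus\{x\}) \mid x\in X\}.$$
An \emph{orbit segment} is such a set of the form $X_n=\{p,I(p),\ldots,I^n(p)\}$, where $I$ is an isometry of $M$.

Theorem 1 of \cite{BS} bounds $|\NND(X_n)|$ in terms of the dimension, the diameter and a lower bound for sectional curvature. When $\sec\geq -1$ and $\diam(M)\leq D$, its proof, which rests on Toponogov's Theorem, gives a bound of order $e^{(k-1)D/2}$. Later work has concentrated on flat tori. There Haynes and Marklof \cite{HM} obtained the sharp bound $5$ in dimension two, and the kissing number plus one in general. Shulga \cite{Sh} obtained $2^k+1$, which is sharp for $k=3$ by an example of Dettmann \cite{De}. Zorin \cite{Zo} treats homogeneous spaces with an ultrametric factor. We know of no earlier work on the true dependence on curvature and diameter.

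Our first two theorems say that a Ricci bound already gives the order $e^{(k-1)D/2}$, and that the exponent cannot be lowered in any dimension, even under the original hypothesis.

\begin{thm}\label{upper}
There is a constant $C=C(k)$ with the following property. If $a>0$ and $M^k$ is closed, with $\Ric\geq -(k-1)a^2$ and $\diam(M)\leq D$, then every orbit segment in $M$ satisfies
$$|\NND(X_n)|\leq C\,e^{(k-1)aD/2}.$$
\end{thm}

\begin{thm}[Sharpness]\label{lower}
There is a constant $C=C(k)$ such that whenever $a,D>0$ and $aD\geq C$, some closed $M^k$ with $\sec\geq -a^2$ and $\diam(M)\leq D$ contains an orbit segment with
$$|\NND(X_n)|\geq (aD)^{-C}\,e^{(k-1)aD/2}.$$
\end{thm}

So under either curvature hypothesis, the best constant $K$ in the theorem of Biringer and Schmidt satisfies
$$\log K=\frac{k-1}{2}\,aD+O_k(\log aD)\qquad\text{as } aD\to\infty.$$

The bound $3^k+1$ of \cite[Corollary 1]{BS} for $\sec\geq0$ also extends to Ricci curvature, and its base can be lowered at the same time.

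\begin{thm}\label{nonneg}
There is an absolute constant $C_0$ such that every orbit segment in a complete $M^k$ with $\Ric\geq0$ satisfies
$$|\NND(X_n)|\leq \min\{3^k+1,\ C_0\sqrt{k}\,2^k\}.$$
\end{thm}

We turn to geodesics. Following \cite{BS}, say that $M$ has \emph{bounded geodesic combinatorics} if the numbers $|\NND(\{\gamma(iT)\mid 0\leq i\leq n\})|$ are bounded independently of the geodesic $\gamma$, the step $T$ and $n$. An \emph{$SC$-metric} is one whose geodesics are all simple closed curves of the same length. Theorem 2 of \cite{BS} classifies the closed surfaces with bounded geodesic combinatorics, but on $\BS^2$ and $\BR\BP^2$ it requires the metric to be real-analytic or positively curved. Its authors expected this requirement to be unnecessary. They also suggested that a uniform bound on the self intersections of geodesics should give the same conclusion \cite[\S4.1]{BS}. Both expectations are correct, and the bound need not be uniform.

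\begin{thm}[Smooth Rigidity]\label{rigid}
For a closed Riemannian surface $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has bounded geodesic combinatorics;
\item each geodesic $\gamma:\BR\to M$ has finitely many transverse self intersections, counted with multiplicity;
\item $M$ is a flat torus, a round $\BR\BP^2$, or $\BS^2$ with an $SC$-metric.
\end{enumerate}
\end{thm}

\section{Nearest Neighbors and Ricci Curvature}

In this section we prove Theorems \ref{upper} and \ref{nonneg}, and then construct the examples of Theorem \ref{lower}. Write $h=k-1$. Unless they are called absolute, the constants $c,C,\ldots$ and those in $O(\cdot)$ depend only on $k$. We begin with the packing argument of \cite[Lemma 1]{BS}, in the form we need.

\begin{lem}\label{packing}
If $|\NND(X_n)|=m+1\geq2$, then for some $0<r\leq\diam(M)$ there are points $x_1,\ldots,x_m\in X_n\cap B(p,r)$ at mutual distances at least $r$.
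\end{lem}

\begin{proof}
The points $p,\ldots,I^n(p)$ are distinct, since otherwise $X_n$ is a whole orbit and $m=0$. Put $\mu(l)=\min_{1\leq j\leq l}\dist(p,I^j(p))$. The nearest neighbor of $I^i(p)$ is at distance $\mu(\max\{i,n-i\})$, so
\begin{equation}\label{records}
\NND(X_n)=\{\mu(l)\mid \lceil n/2\rceil\leq l\leq n\}.
\end{equation}
Let $r=\mu(\lceil n/2\rceil)$. Each of the other $m$ values is $\dist(p,I^j(p))<r$ for some $\lceil n/2\rceil<j\leq n$. Two such indices differ by less than $n/2$, so the corresponding points are at least $r$ apart.
\end{proof}

The balls $B(x_i,r/2)$ are disjoint isometric copies of $B(p,r/2)$ inside $B(p,3r/2)$. If $V$ is the volume function of the model space, the Bishop--Gromov inequality gives
\begin{equation}\label{volume}
m\leq \frac{V(\min\{3r/2,\diam(M)\})}{V(r/2)}.
\end{equation}
For $\Ric\geq-h$ and $r=2D/3$ the right side can be of order $e^{2hD/3}$, which is too large. We will therefore weigh the balls by harmonic measure instead of volume. The tool is the following form of the Cheng--Yau gradient estimate.

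\begin{cited}[Munteanu, \cite{Mu}]
There are $C_1,C_2>0$, depending only on $k$, with the following property. Let $B(y,s)$, $s\geq1$, be a ball in a complete noncompact $k$-manifold, and suppose $\Ric\geq-h$ on this ball. Every positive harmonic function $u$ on $B(y,s)$ satisfies
$$|\nabla\log u|(y)\leq h+C_1e^{-C_2s}.$$
\end{cited}

This applies equally to a ball in a closed manifold that misses some open set: delete a point of that set and change the metric near it to restore completeness.

\begin{lem}[Packing under a Ricci Bound]\label{harmonic}
Let $M^k$ be closed with $\Ric\geq-h$, and let $r\geq6$. If $x_1,\ldots,x_m\in B(p,r)$ are at mutual distances at least $r$, then $m\leq Ce^{hr/2}$.
\end{lem}

\begin{proof}
Write $d_i=\dist(x_i,\cdot)$. At most one index has $d_i(p)<r/2$. For an integer $0\leq l\leq r/2$, let
$$J=\{i\mid r/2+l\leq d_i(p)<r/2+l+1\}.$$
It suffices to show that $|J|\leq Ce^{hl}$ and to sum over $l$. Assume $J\neq\emptyset$.

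Put $\rho=r/2-2\geq1$. Let $B_j$ be the closed $\rho$-ball about $x_j$, and let $\Omega=M\setminus\bigcup_{j\in J}B_j$. Each point of $\partial\Omega$ is touched by a small smooth ball contained in some $B_j$, so the Dirichlet problem on $\Omega$ is solvable. For $i\in J$, let $u_i$ be the harmonic function with boundary values $1$ on $\partial B_i$ and $0$ on the other $\partial B_j$. By the maximum principle,
$$u_i\geq0,\qquad \sum_{i\in J}u_i=1.$$

Laplacian comparison gives $\Delta d_i\leq h\coth d_i\leq 2h$ weakly on $\Omega$. Hence
$$w=e^{-2h(d_i-\rho)}-e^{-8h}$$
is subharmonic there. It is less than $1$ on $\partial B_i$. On the other $\partial B_j$ it is at most $0$, because $d_i\geq r-\rho=\rho+4$. Thus $u_i\geq w$.

On a minimizing geodesic from $x_i$ to $p$, let $y_s$ be the point with $d_i(y_s)=r/2+s$. Here $0\leq s\leq s_0$, where $y_{s_0}=p$ and $s_0<l+1$. For every $j\in J$,
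$$d_j(y_s)\geq d_j(p)-(s_0-s)>\rho+1+s.$$
So $B(y_s,1+s)\subset\Omega$. Since $u_i(y_0)\geq e^{-4h}-e^{-8h}>0$, the function $u_i$ is positive on the component of $\Omega$ containing these balls. Integrating Munteanu's estimate along the geodesic,
$$\log u_i(p)\geq\log u_i(y_0)-h(l+1)-\int_0^\infty C_1e^{-C_2(1+s)}\,ds.$$
Therefore $u_i(p)\geq ce^{-hl}$ for every $i\in J$. These numbers sum to $1$, so $|J|\leq e^{hl}/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Rescale so that $a=1$, and take $m$ and $r\leq D$ from Lemma \ref{packing}. If $r\leq6$, then \eqref{volume} bounds $m$ in terms of $k$. Otherwise apply Lemma \ref{harmonic}.
\end{proof}

To keep track of the dimension we use heat flow instead, with the comparison argument of Cheeger and Yau \cite{CY}.

\begin{proof}[Proof of Theorem \ref{nonneg}]
Take $x_1,\ldots,x_m$ from Lemma \ref{packing} and rescale so that $r=1$. By \eqref{volume}, $m\leq3^k$. For the second bound we may therefore assume $k\geq16$.

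Fix $0<\rho<1/2$. Let $u(|x|,t)$ be the bounded solution of the heat equation on $\BR^k$ whose initial value is the indicator function of $B(0,\rho)$. It is nonincreasing in $|x|$. By Laplacian comparison,
$$U(x,t)=\sum_{i=1}^m u(\dist(x_i,x),t)$$
is a subsolution of the heat equation on $M$ in the barrier sense. If $M$ is noncompact, $U$ tends to $0$ at infinity, uniformly for bounded $t$. At any point, all but at most one of the distances $\dist(x_i,x)$ are at least $1/2$, so $\limsup_{t\to0}\sup_xU(x,t)\leq1$. The maximum principle gives $U\leq1$.

Evaluate at $p$, take $2t=3/(4k)$, and let $\rho\to1/2$. With $Z$ a standard Gaussian vector in $\BR^k$, we obtain
$$m\cdot\Pr\Big(\big|\sqrt{3/(4k)}\,Z-e_1\big|\leq\tfrac12\Big)\leq1.$$
Write $Z=\sqrt k\,\xi\,\omega$, where $\omega$ is uniform on $\BS^{k-1}$ and independent of $\xi>0$. The event above is $\omega_1\geq\frac{\sqrt3}{4}(\xi+\xi^{-1})$. Since $\xi^2$ has mean $1$ and variance $2/k$, we have $|\xi^2-1|\leq2/\sqrt k$ with probability at least $1/2$. In that case
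$$\frac3{16}(\xi+\xi^{-1})^2=\frac34+\frac{3(\xi^2-1)^2}{16\,\xi^2}\leq\frac34+\frac3{2k}.$$
The event then holds for all $\omega$ in the cap about $e_1$ of radius $\theta<\pi/2$, where $\sin^2\theta=\frac14(1-6/k)$. The area of this cap is at least the volume of a $(k-1)$-ball of radius $\sin\theta$. Its normalized measure is therefore at least an absolute constant times $k^{-1/2}2^{-k}$, and the bound follows.
\end{proof}

\subsection{Manifolds with exponentially many nearest neighbor distances}
The plan is as follows. We build a block of diameter at most $R$ with nearly $e^{hR}$ boundary spheres. We place a copy of it at each vertex of a complete graph and join the copies by tubes, respecting a cyclic symmetry. The result has diameter about $2R$, and the tube lengths let us prescribe all the distances within one orbit.

The block is made from hyperbolic manifolds by random gluing. Random gluing is a familiar way to get small diameter: see \cite{BC} for graphs and \cite{BCP,MP} for hyperbolic surfaces. The first ingredient is also standard (compare \cite{BuSa}).

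\begin{lem}\label{congruence}
There is $c_1=c_1(k)$ such that for each $t\geq1$, some closed hyperbolic $k$-manifold has injectivity radius greater than $2t$ and volume at most $e^{c_1t}$.
\end{lem}

\begin{proof}
Let $\Gamma$ consist of the matrices over $\BZ[\sqrt2]$ in the identity component of the orthogonal group of $x_1^2+\cdots+x_k^2-\sqrt2x_0^2$. It acts properly and cocompactly on $\BH^k$ \cite{BHC}. The kernel $\Gamma(m)$ of reduction modulo $m$ is normal, of index at most $m^{2(k+1)^2}$.

Let $1\neq g\in\Gamma(m)$, and let $z$ be a nonzero entry of $g-1$. Its Galois conjugate $z'$ satisfies $|zz'|\geq m^2$. Also $|z'|\leq C$, because the conjugate form is definite. On the other hand, $|z|\leq Ce^{\dist(x,gx)}$ for $x$ in a fixed compact fundamental set for $\Gamma$. So $\dist(x,gx)\geq2\log m-C'$ for these $x$, with $C'>0$, and by normality for all $x\in\BH^k$. Take $\BH^k/\Gamma(m)$ with $m=\lceil e^{t+C'}\rceil$.
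\end{proof}

Fix an integer $q\geq3$ with $hq>c_1$. Remove $2q$ disjoint balls from $\BS^k$, and choose a metric that is the product of a unit sphere and an interval near each boundary component. Scaling up gives a manifold $W$ with $\sec\geq-1$, whose boundary components have disjoint collars isometric to $\BS^{k-1}(f_0)\times[0,1]$. The radius $f_0$ depends only on $k$. We call a boundary component with such a collar a \emph{port}. Ports can be glued smoothly to each other by any isometry.

\begin{lem}[Hubs]\label{hub}
For large $\lambda$, a hyperbolic ball of radius $\lambda$ can be cut out and smoothly replaced by a piece with $2q-1$ ports, diameter $O(\lambda)$, and $\sec\geq-1-O(e^{-2\lambda})$.
\end{lem}

\begin{proof}
The sectional curvatures of $ds^2+f(s)^2g_{\BS^{k-1}}$ lie between $-f''/f$ and $(1-f'^2)/f^2$. Fix a smooth $\chi:\BR\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Solve $f''=\chi f$ with $f=f_0$ on $(-\infty,0]$. Since $(f'/f)'=\chi-(f'/f)^2$, we have $0\leq f'\leq f$. Hence $\sec\geq-1$.

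On $[1,\infty)$, $f$ is a combination of $e^s$ and $e^{-s}$ in which the first coefficient is positive. After a translation of $s$, we have $f=f_0$ for $s\leq s_0$ and $f=\sinh s+Be^{-s}$ for large $s$, where $s_0$ and $B$ depend only on $k$. Multiply the term $Be^{-s}$ by $\chi(\lambda-s)$. Now $f=\sinh s$ for $s\geq\lambda$, and on $[\lambda-1,\lambda]$ the curvatures are $-1+O(e^{-2\lambda})$.

Replace the ball by $[s_0-1,\lambda]\times\BS^{k-1}$ with this metric, and glue one port of $W$ to the narrow end. Every point of the new piece is within $O(\lambda)$ of $W$.
\end{proof}

From now on $t$ is large, $\lambda=\log t$ and $\Lambda=6\log t$. Let $H$ be given by Lemma \ref{congruence}, and let $S_0\subset H$ be a maximal $\Lambda$-separated set. Then $|S_0|\leq e^{c_1t}$. Replace each ball $B(x,\lambda)$, $x\in S_0$, by the piece of Lemma \ref{hub}, called the \emph{hub} of $x$. Denote the result by $Y$. Every point of $Y$ is within $\Lambda$ of a hub. Put
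$$b=\lceil e^{h(t-3\Lambda)}\rceil.$$

\begin{lem}\label{visible}
There are sets $\CN(x)\subset S_0$ of size $b$, for $x\in S_0$, such that
\begin{itemize}
\item if $y\in\CN(x)$, the hubs of $x$ and $y$ are at distance at most $t+\Lambda$ in $Y$;
\item each $y\in S_0$ belongs to at most $b^{3/2}$ of the sets $\CN(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $x\in S_0$ and identify $B(x,2t)\subset H$ with a ball in $\BH^k$. Call a direction at $x$ \emph{blocked} if the segment of length $t$ in that direction meets the closed $\lambda$-ball about another point of $S_0$.

Consider the points $y\in S_0$ with $j\leq\dist(x,y)<j+1$, where $j$ is an integer and $\Lambda-1\leq j\leq t+\lambda$. Each blocks a set of directions of measure $O(e^{h(\lambda-j)})$. Their radial projections to the sphere of radius $j$ are $(\Lambda-2)$-separated. So any two of them subtend an angle $\theta$ at $x$ with
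$$\sin(\theta/2)\geq\sinh(\Lambda/2-1)/\sinh j,$$
and there are $O(e^{h(j-\Lambda/2)})$ of them. Summing over $j$, the blocked directions have measure $O(te^{h(\lambda-\Lambda/2)})=O(1/t)$.

For an unblocked direction, let $y\in S_0$ be nearest to the endpoint of the segment. Following the segment and then heading for $y$, we join the hubs of $x$ and $y$ by a path in $Y$ of length at most $t+\Lambda$. Note that $|\dist_H(x,y)-t|\leq\Lambda$. The directions leading to a given $y$ all point into $B(y,\Lambda)$, so they have measure $O(e^{h(2\Lambda-t)})$. Hence at least $b$ points $y$ occur, and we let $\CN(x)$ consist of $b$ of them.

Finally, a ball of radius $t+\Lambda$ in $H$ contains $O(e^{h(t+\Lambda)})$ points of $S_0$. For large $t$ this is less than $b^{3/2}$.
\end{proof}

\begin{prop}[The Block]\label{block}
For all large $R$ there is a compact connected $Q^k$ with $\diam(Q)\leq R$ and $\sec\geq-(1+1/R)^2$, whose boundary consists of at least $R^{-C}e^{hR}$ ports with disjoint collars.
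\end{prop}

\begin{proof}
Take a disjoint union of copies of $Y$, and let $S$ index its hubs. The sets $\CN(x)$ are defined within each copy. Since $hq>c_1$, we can choose the number of copies so that $\nu=|S|$ satisfies
$$b^q/(2t^2)\leq\nu\leq b^q/t^2.$$
For $A\subset S$ write $\CN(A)=\bigcup_{x\in A}\CN(x)$, and put $\beta=\lfloor b/8\rfloor$.

We claim that there are permutations $\sigma_1,\ldots,\sigma_{q-1}$ of $S$ with the following property. For all $x,y\in S$ there are sets $A_1,\ldots,A_{q-1}$ with $|A_i|=\beta^i$ and
\begin{equation}\label{chain}
A_1\subset\CN(x),\quad A_{i+1}\subset\CN(\sigma_iA_i),\quad \sigma_{q-1}A_{q-1}\cap\CN(y)\neq\emptyset.
\end{equation}
Choose the $\sigma_i$ independently and uniformly at random, and fix $x$, $y$ and $A_1$. Suppose that $i\leq q-2$ and that $A_i$ has been chosen, depending only on $\sigma_1,\ldots,\sigma_{i-1}$. Reveal the values of $\sigma_i$ on $A_i$ one at a time. Let $U$ be the union of the sets $\CN(z)$ over the values $z$ revealed so far, so that $|U|\leq b^{q-1}$. By Lemma \ref{visible}, the number of $z\in S$ with $|\CN(z)\cap U|>b/2$ is at most
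$$2|U|\,b^{3/2}/b\leq2b^{q-1/2}\leq\nu/4.$$
At least $\nu/2$ values are still available. So, whatever has been revealed, the next value enlarges $U$ by at least $b/2$ with probability at least $1/2$. By comparison with the binomial distribution and Hoeffding's inequality, this happens at least $|A_i|/4$ times, except with probability at most $e^{-|A_i|/8}\leq e^{-\beta/8}$. Then $|\CN(\sigma_iA_i)|\geq\beta^{i+1}$, and we choose $A_{i+1}$ by some fixed rule.

In the last step, $\sigma_{q-1}A_{q-1}$ misses $\CN(y)$ with probability at most
$$(1-b/\nu)^{\beta^{q-1}}\leq\exp(-9^{-q}t^2).$$
There are only $\nu^2=e^{O(t)}$ pairs $x,y$. The total probability of failure therefore tends to $0$, which proves the claim.

Label the ports of each hub by the integers from $-(q-1)$ to $q-1$. For $1\leq i\leq q-1$ and $x\in S$, glue port $i$ of $x$ to port $-i$ of $\sigma_i(x)$. The resulting manifold $Q$ has $\nu=e^{hqt-O(\log t)}$ remaining ports and $\sec\geq-1-O(t^{-2})$. By \eqref{chain}, any two hubs are joined by $q$ paths of length at most $t+\Lambda$, together with passages through at most $2q$ hubs. So $Q$ is connected and $\diam(Q)\leq qt+C'\log t$. Given $R$, choose $t$ so that $qt+C'\log t=R$.
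\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By scaling we may assume $a=1$. Let $Q$ be as in Proposition \ref{block}, with $\nu$ ports. Fix an interior point $p$, and write $\delta(E)=\dist_Q(p,E)\leq R$ for a port $E$.

Most ports are far from $p$. Indeed, their collars are disjoint and have fixed volume and diameter. Bishop's inequality in the double of $Q$ then shows that, for $0\leq L\leq R$, only $O(e^{h(R-L)})$ ports have $\delta(E)\leq R-L$. So for a suitable $L=O(\log R)$ with $L\geq1$, at least half of the ports have $\delta(E)\geq R-L$. Let $n=\lfloor\nu/4\rfloor$, and select $2n$ of these ports, $E_1^\pm,\ldots,E_n^\pm$. Close each unselected port with a fixed rotationally symmetric cap of nonnegative curvature that ends in the cylinder $\BS^{k-1}(f_0)\times[0,\pi f_0]$.

For $1\leq j\leq n$ put
$$r_j=2R+3L+1/j,\qquad \ell_j=r_j-\delta(E_j^+)-\delta(E_j^-),$$
so that $3L\leq\ell_j\leq5L+1$. Take copies $(Q_i,p_i)$ of the capped block, indexed by $i\in\BZ/(2n+1)$. Join the port $E_j^+$ of $Q_i$ to the port $E_j^-$ of $Q_{i+j}$ by a tube $\BS^{k-1}(f_0)\times[0,\ell_j]$. Use the same gluing maps for all $i$. Choose them so that one segment $\{\ast\}\times[0,\ell_j]$ joins a point of $E_j^+$ nearest to $p_i$ to a point of $E_j^-$ nearest to $p_{i+j}$. We get a closed manifold $M$, and shifting the index is an isometry $I$ with $I(p_i)=p_{i+1}$. Any two blocks are joined by exactly one tube, so $\diam(M)\leq2R+O(\log R)$.

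We claim that $\dist(p_0,p_j)=r_j$ for $1\leq j\leq n$. A path of this length exists by construction. Conversely, consider a shortest path. An excursion into a cap or a tube that returns through the same port can be replaced by a path in that port which is no longer. So if the path crosses a tube only once, its length is at least $\delta(E_j^+)+\ell_j+\delta(E_j^-)=r_j$. If it makes two or more crossings, its length is at least $2(R-L)+6L\geq r_j$. This proves the claim.

The $r_j$ are strictly decreasing. By \eqref{records}, the orbit segment $\{p_0,\ldots,p_n\}$ has $\lfloor n/2\rfloor+1\geq\nu/8$ nearest neighbor distances. Multiply all lengths by $1+1/R$. Then $\sec\geq-1$ and $\diam(M)\leq2R+C''\log R$. Given a large $D$, choose $R$ with $2R+C''\log R=D$. Then $\nu/8\geq D^{-C}e^{hD/2}$ for a suitable $C$.
\end{proof}

\section{Dynamical Consequences of Finitely Many Self Intersections}

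In this section $M$ is a closed surface, and $\phi_t$ is the geodesic flow on the unit tangent bundle $SM$. Write $\gamma_v$ for the geodesic with initial vector $v$. A \emph{crossing vector} of a unit speed geodesic $\gamma$ is a vector $\gamma'(s)$ such that $\gamma(s)=\gamma(t)$ and $\gamma'(s)\neq\pm\gamma'(t)$ for some $t$. The number of crossing vectors is the number of transverse self intersections counted with multiplicity. So condition (2) of Theorem \ref{rigid} says that each geodesic has finitely many crossing vectors. We show that under this condition, one pair of conjugate points forces the whole flow to be periodic.

A \emph{transversal} is the interior of a closed disc that is smoothly embedded in $SM$ and transverse to the flow. The times at which an orbit visits a transversal are separated by a positive constant. Call a transversal \emph{finite} if every orbit meets it in finitely many points. The first lemma rests on the observation of \cite[Lemma 10]{BS} that conjugate points force nearby geodesics to intersect.

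\begin{lem}\label{finite}
Assume condition (2). If $\gamma_v$ has a pair of conjugate points, then $v$ lies in a finite transversal.
\end{lem}

\begin{proof}
Choose $L$ so that the conjugate pair occurs at times in $(-L,L)$. Pull the metric back by Fermi coordinates $(x,y)$ along $\gamma_v$ to a thin neighborhood of $[-L,L]\times\{0\}$. For small $z\in\BR^2$, the geodesic with $(y,dy/dx)=z$ at $x=0$ is a graph $y=Y(x,z)$ over $[-L,L]$, and $Y$ is smooth. As $z$ ranges over a small disc, the unit tangent vectors at $x=0$ form a transversal $\Sigma$ through $v$.

The derivative $J_\zeta(x)=\partial_zY(x,0)\,\zeta$ is the normal Jacobi field with initial data $\zeta$. By Sturm's Separation Theorem it has a zero in $(-L,L)$, where it changes sign if $\zeta\neq0$. By compactness, there is $\eta>0$ such that every $J_\zeta$ with $|\zeta|=1$ takes a value above $\eta$ and a value below $-\eta$ on $[-L,L]$. Shrink the disc so that
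$$|Y(x,z)-Y(x,z')-J_{z-z'}(x)|\leq\eta\,|z-z'|$$
for all $z,z'$ in it and all $x\in[-L,L]$. Then any two distinct graphs meet. They meet transversely, since they are distinct geodesics.

Suppose that an orbit meets $\Sigma$ in infinitely many points. Then it is not periodic, and its visiting times are unbounded. Each visiting time is within a bounded distance of a time at which the velocity is a crossing vector. A nonperiodic orbit never repeats a vector, so there are infinitely many crossing vectors. This contradicts (2).
\end{proof}

The next lemma is Bochner's averaging trick.

\begin{lem}\label{average}
Let $F$ be a smooth map defined near a fixed point $z$, with $dF_z=\id$, and let $l\geq1$. Every fixed point of $F^l$ close enough to $z$ is fixed by $F$.
\end{lem}

\begin{proof}
In a chart, $\Phi=\sum_{i=0}^{l-1}F^i$ has derivative $l\cdot\id$ at $z$, so it is injective near $z$. Now use $\Phi(F(w))-\Phi(w)=F^l(w)-w$.
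\end{proof}

For $T>0$ let $G_T\subset SM$ be the interior of the fixed point set of $\phi_T$, and let $G=\bigcup_{T>0}G_T$.

\begin{lem}[Open Sets of Periodic Orbits]\label{periodic}
\leavevmode
\begin{enumerate}
\item[(a)] If $v\in\overline{G_T}$, then $\phi_T(v)=v$, $d(\phi_T)_v=\id$, and $\gamma_v(T)$ is conjugate to $\gamma_v(0)$.
\item[(b)] $\overline{G_T}\cap G=G_T$. Hence a connected set that meets $G_T$ either lies in $G_T$ or contains a point of $\overline{G_T}\setminus G$.
\item[(c)] Let $V$ be a connected open subset of a transversal. If $\tau:V\to(0,\infty)$ is smooth and $\phi_{\tau(w)}(w)=w$ on $V$, then $\tau$ is a constant $T$ and $V\subset G_T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two identities follow by continuity. They say that all normal Jacobi fields along $\gamma_v$ are $T$-periodic, including those that vanish at time $0$.

(b) Let $v\in\overline{G_T}\cap G_{T'}$. Both $T$ and $T'$ are periods of $v$, so $lT\in T'\BZ$ for some $l\geq1$. Then $(\phi_T)^l=\id$ near $v$. By (a) and Lemma \ref{average}, $\phi_T=\id$ near $v$.

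(c) The Liouville contact form $\alpha$ is invariant under the flow and equals $1$ on its generator. Its pullback by $w\mapsto\phi_{\tau(w)}(w)$ is therefore $\alpha|_V+d\tau$. This map is the inclusion, so $d\tau=0$. The fixed point set of $\phi_T$ is flow invariant and contains $V$, so it contains a neighborhood of $V$ in $SM$.
\end{proof}

\begin{prop}\label{allclosed}
If $M$ satisfies condition (2) and has a pair of conjugate points, then $\phi_T=\id$ for some $T>0$.
\end{prop}

If orbits met a transversal in a bounded number of points, the return map near any periodic point would have finite order. This would make $G_T$ closed as well as open. We have no such bound, so we use Baire's Theorem twice, in the spirit of Montgomery's work on pointwise periodic homeomorphisms \cite{Mon}.

\begin{proof}
Let $\Sigma$ be any finite transversal. For $w\in\Sigma$, let $N(w)$ be the number of points of $\Sigma$ on the orbit of $w$. By transversality $N$ is lower semicontinuous. So the sets $\{N\leq m\}$ are closed in $\Sigma$, and they cover it. Suppose $z\in\Sigma$ is periodic, and let $P$ be the Poincar\'e map of its closed orbit, defined near $z$ in $\Sigma$. For each $m$,
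\begin{equation}\label{pigeon}
P^{m!}(w)=w\quad\text{for all $w$ close enough to $z$ with $N(w)\leq m$.}
\end{equation}
Indeed, two of $w,P(w),\ldots,P^m(w)$ coincide, and $P$ is injective.

We first show that $G\cap\Sigma$ is dense in $\Sigma$. By Baire's Theorem, any nonempty open subset of $\Sigma$ contains a disc $V$ on which $N$ is bounded. Apply Poincar\'e recurrence for the Liouville measure to a flow box over $V$. We get $z\in V$ whose orbit returns to $V$ at arbitrarily large times. Since $N(z)<\infty$, the point $z$ is periodic. By \eqref{pigeon} and Lemma \ref{periodic}(c), $z\in G$.

By hypothesis and Lemma \ref{finite}, a finite transversal exists. So some $G_T$ is nonempty. Suppose it is not all of $SM$. By Lemma \ref{periodic}(b) there is $v\in\overline{G_T}\setminus G$. By Lemmas \ref{periodic}(a) and \ref{finite}, $v$ lies in a finite transversal, which we now take as $\Sigma$. The set $B=\Sigma\setminus G$ is nonempty and closed in $\Sigma$.

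The set $B$ has no isolated point. For by Lemma \ref{periodic}(b), a punctured disc in $\Sigma\cap G$ lies in a single $G_{T'}$. Then $\phi_{T'}$ fixes the whole disc, and the center is in $G$ by Lemma \ref{periodic}(c).

By Baire's Theorem for $B$, there are $m$ and an open disc $V\subset\Sigma$ meeting $B$ such that $N\leq m$ on $B\cap V$. By density, $V$ also meets $G$. Lemma \ref{periodic}(a,b) then gives a periodic point $z\in B\cap V$. Let $P$ be its Poincar\'e map and let $F=P^{m!}$. By \eqref{pigeon}, we can shrink $V$ to a disc about $z$ on which $F$ is defined and fixes every point of $B$. Write $F(w)=\phi_{\tau(w)}(w)$ with $\tau$ smooth. We will show that $F=\id$ on $V$. Lemma \ref{periodic}(c) then gives $z\in G$, a contradiction.

Let $A$ be a component of $V\setminus B$. By Lemma \ref{periodic}(b), $A\subset G_{T_1}$ for some $T_1$. Since $V$ is connected, $A$ has a boundary point $w_0\in B\cap V$. This is a nonisolated fixed point of $F$, so $dF_{w_0}$ has eigenvalue $1$. Also $F$ preserves the area form $d\alpha|_\Sigma$, so both eigenvalues are $1$.

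Both $\tau(w_0)$ and $T_1$ are periods of $w_0$. Thus $l\tau(w_0)=l'T_1$ for some positive integers $l,l'$. For $w$ near $w_0$, the point $F^l(w)$ is the unique point at which the orbit of $w$ meets $\Sigma$ at a time near $l'T_1$. If $w\in A$, that point is $w$. So $F^l=\id$ on the part of $A$ near $w_0$, and $(dF_{w_0})^l=\id$ by continuity. A unipotent matrix of finite order is the identity, so $dF_{w_0}=\id$. By Lemma \ref{average}, $F=\id$ on the part of $A$ near $w_0$.

By Lemma \ref{periodic}(c), $\tau$ equals a constant $T_2$ on some disc in $A$, and this disc lies in $G_{T_2}$. By (b), $A\subset G_{T_2}$. So for every $w\in A$, both $T_2$ and $\tau(w)$ are times at which the orbit of $w$ visits $\Sigma$. Distinct visiting times are uniformly separated and $A$ is connected, so $\tau=T_2$ throughout $A$. Hence $F=\id$ on $A$. As $A$ was arbitrary, $F=\id$ on $V$.
\end{proof}

\section{Smooth Surfaces with Bounded Geodesic Combinatorics}

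The proof of Theorem \ref{rigid} uses the following known results.

\begin{cited}[Biringer--Schmidt, {\cite[Lemma 7 and Section 2]{BS}}]
In a manifold with bounded geodesic combinatorics, the sum of the multiplicities of the transverse self intersections of a geodesic segment is uniformly bounded. Flat tori and closed manifolds with $SC$-metrics have bounded geodesic combinatorics.
\end{cited}

\begin{cited}[Gromoll--Grove, \cite{GG}; Pries, \cite{Pr}]
A metric on $\BS^2$ whose geodesics are all closed is an $SC$-metric. Such a metric on $\BR\BP^2$ is round.
\end{cited}

\begin{cited}[Hopf, \cite{Ho}]
A metric without conjugate points on the $2$-torus is flat.
\end{cited}

\begin{cited}[Morse, \cite{Mor}]
Let $g$ be any metric, and $g_0$ a hyperbolic metric, on a closed orientable surface. In the universal cover, every complete $g_0$-geodesic is at finite Hausdorff distance from a complete minimizing $g$-geodesic.
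\end{cited}

\begin{proof}[Proof of Theorem \ref{rigid}]
The first of these results gives (3)$\Rightarrow$(1)$\Rightarrow$(2). Assume (2).

Suppose $M$ has conjugate points. By Proposition \ref{allclosed}, all geodesics are closed, with a common period $T$. By Lemma \ref{periodic}(a), each has a conjugate point at time $T$, so the universal cover has diameter at most $T$. Thus $M$ is $\BS^2$ or $\BR\BP^2$, and the theorems of Gromoll--Grove and Pries give (3).

Suppose $M$ has no conjugate points. Its universal cover is then a plane, so its Euler characteristic is at most zero. If it is zero, $M$ is flat by Hopf's Theorem. In this case $M$ is not a Klein bottle. For on the torus that doubly covers a flat Klein bottle, a geodesic of generic direction and its image under the deck involution are dense and have different directions. They cross at infinitely many points, so their common projection violates (2). Hence $M$ is a flat torus.

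It remains to exclude negative Euler characteristic. Condition (2) passes to finite covers, so we may assume that $M$ is orientable. Fix a hyperbolic metric, and let $\sigma$ be a lift of a hyperbolic geodesic that is dense in the unit tangent bundle. There are infinitely many deck transformations $\psi$ for which $\psi\sigma$ crosses $\sigma$, that is, for which their pairs of endpoints at infinity are linked. Let $\gamma$ be the geodesic given by Morse's Theorem for $\sigma$. For each such $\psi$, the geodesics $\gamma$ and $\psi\gamma$ are distinct and must meet. So there is a transverse intersection $\gamma(s_\psi)=\psi\gamma(t_\psi)$. The pair $(s_\psi,t_\psi)$ determines $\psi$, so infinitely many times occur. The projection of $\gamma$ to $M$ is not closed, since a deck transformation translating $\gamma$ would also translate $\sigma$. It therefore has infinitely many crossing vectors, contrary to (2).
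\end{proof}

\subsection{Remarks}
Theorems \ref{upper} and \ref{lower} differ by a power of $aD$, and we have not decided whether this factor can be removed. It comes from the logarithmic excess in the diameter of the block. An excess of the same kind appears in the bound of \cite{MP} for the minimal diameter of hyperbolic surfaces.

We do not claim that the base $2$ in Theorem \ref{nonneg} is optimal. Under the stronger hypothesis $\sec\geq0$, Lemmas 1 and 2 of \cite{BS} lead to the kissing number bound, which is smaller in high dimensions.

Finally, \cite{BS} raises the possibility that every manifold with bounded geodesic combinatorics is a product of compact symmetric spaces and $SC$-manifolds. Theorem \ref{rigid} confirms this for closed surfaces, but it fails in dimension three. Every geodesic of a Berger sphere is an orbit of a one-parameter group of isometries, so Theorem \ref{upper} gives bounded geodesic combinatorics. A Berger sphere that is not round is neither symmetric nor a product, and it has nonclosed geodesics.

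\end{document}
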